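\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}\title{Minimax Rates of Distribution Estimation in Wasserstein Distance\\ over Arbitrary Convex Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
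We characterize the minimax rate of estimating a distribution under Wasserstein loss, of any finite order, over an arbitrary compact convex class. The rate is given by the best lower bound that Fano's inequality yields from a local packing of the class. For classes on $\R^D$ with a moment bound, the two agree up to factors $n^{o(1)}$, so Fano's method always finds the minimax exponent. For classes with densities bounded in $L_2$, on any Polish space, they agree up to logarithmic factors, and a factor $\log n$ cannot be avoided. The theorems extend to indirect observations and to other metrics with convex sublevel sets, such as total variation and integral probability metrics.
\end{abstract}

Wasserstein distances compare probability distributions through the geometry of the sample space, and they have become a standard loss for distribution estimation and generative modeling \citep{chewi}. \citet{singh} studied the minimax risk under this loss when nothing is assumed beyond a moment bound. They bounded it by covering and packing numbers of the sample space, and found rates that are very slow in high dimension. Their closing question was how these rates improve under further assumptions on the distribution.

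This question has since been answered for a number of particular classes, each with its own estimator. For Hellinger loss, such case-by-case work is largely unnecessary, because the theory of \citet{lecam}, \citet{birge} and \citet{yang} reads the rate off the metric entropy of the class. That theory needs the loss to measure how hard two distributions are to tell apart. Wasserstein distance does not: two distributions at Wasserstein distance $\eps$ may be mutually singular, or may take $\eps^{-2}$ samples to distinguish.

The \textbf{main contribution} of this paper is a formula for the minimax rate under any \emph{convex} assumption. Such assumptions include moment, support and smoothness constraints, monotonicity, invariance, known marginals, nonparametric mixture structure, and all their intersections. Let $\Phi(n)$ be the largest $\eps$ such that, for some $m\ge2$, the class contains $m$ distributions that are $\eps$-separated in the loss and lie within Kullback--Leibler divergence $(\log m)/n$ of a common center. Fano's inequality bounds the minimax risk $\M_n$ from below in terms of $\Phi$. We prove the converse:
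\[
\tfrac18\,\Phi(16n)\;\le\;\M_n\;\le\;\Lambda\,\Phi(n/\Lambda).
\]
Here $\Lambda=n^{o(1)}$ for every closed convex class on $\R^D$ with a moment bound, and $\Lambda=O(\log^2n)$ for every compact convex class of densities bounded in $L_2$. A multi-resolution form of the upper bound can also give rates that are exact up to constants.

Thus a convex problem is essentially no harder than its hardest finite local subproblem, and finding its rate is a packing computation. The proofs use only convexity and the triangle inequality, so the same conclusion holds for many other losses.

\textbf{Organization:} Section~\ref{sec:notation} sets up the problem and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:main} states the bounds and outlines the argument, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{app:lemmas} collects lemmas. Appendices~\ref{app:kl} and~\ref{app:hel} prove the upper bounds, Appendix~\ref{app:lower} proves the lower bounds, and Appendix~\ref{app:deconv} treats the deconvolution example.

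\section{Notation and Problem Setting}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$, and $\mu u=\int u\,d\mu$. An exponent $r\in[1,\infty)$ is fixed throughout, and $C$ denotes constants depending only on $r$. The symbols $\lesssim$ and $\asymp$ hide constants that may depend on the parameters of the example at hand. For probability measures $\mu,\nu$, the Kullback--Leibler divergence is $\KL(\mu,\nu)$ and the squared Hellinger distance is $H^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. Recall that $H^2\le\min\{2,\KL\}$.

\subsection{Wasserstein Distance and Convex Problems}

Let $(\Omega,\rho)$ be a complete separable metric space. For Borel probability measures $P,Q$ on $\Omega$, the $r$-Wasserstein distance is $W_r(P,Q)=\inf(\E\rho^r(Y,Y'))^{1/r}$, the infimum being over couplings of $Y\sim P$ and $Y'\sim Q$.

\begin{definition}[Convex Problem]
A \emph{convex problem} consists of
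\begin{enumerate}
\item a convex, weakly compact class $\cP$ of Borel probability measures on $\Omega$;
\item a weakly continuous pseudometric $W$ on $\cP$, with diameter $\Delta>0$, such that for every $t\ge0$ the set $\{W\le t\}=\{(P,P')\in\cP^2:W(P,P')\le t\}$ is convex;
\item an affine, weakly continuous map $P\mapsto\bar P$ from $\cP$ to the probability measures on a Polish space $\X$. The measure $\bar P$ is the law of one observation.
\end{enumerate}
\end{definition}

The main case is $\bar P=P$ and $W=W_r$, with $\cP$ any convex $W_r$-compact class having more than one element. On such a class the weak and $W_r$ topologies coincide, and $\{W_r\le t\}$ is convex because couplings can be mixed. Every weakly closed convex class on a compact $\Omega$ qualifies. So does every weakly closed convex subclass of
\[
\cP_{\ell,b}=\Big\{P\text{ on }\R^D:\int|x|^\ell\,dP(x)\le b\Big\},\qquad \ell>r .
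\]
Likewise, $W$ may be total variation, Hellinger distance or an $L_p$ distance between densities, whenever $\cP$ is compact in $W$ and $W$-convergence implies weak convergence. The map $P\mapsto\bar P$ allows for indirect observations, such as additive noise.

\subsection{Metric Space Definitions}

For $E\subseteq\cP$ and an integer $m\ge2$, the \emph{packing radius} is
\[
R(E,m)=\sup_{P_1,\dots,P_m\in E}\ \min_{i\ne j}W(P_i,P_j),\qquad R(\emptyset,m)=0 .
\]
A \emph{$W$-ball} is a set $\{P\in\cP:W(P,P_0)\le\eps\}$ with $P_0\in\cP$. It is compact and convex. Taking a maximal subset of $E$ with pairwise distances greater than $\eps$ shows that
\begin{equation}\label{eq:cover}
R(E,m)\le\eps\quad\Longrightarrow\quad E\text{ is covered by at most $m-1$ $W$-balls of radius }\eps .
\end{equation}

\begin{definition}[Local Packing Radii, Fano Radius]
With $\mu$ ranging over probability measures on $\X$, let
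\begin{align*}
R_{\KL}(m,\delta)&=\sup_\mu R\big(\{P\in\cP:\KL(\bar P,\mu)\le\delta\},m\big),&
\Phi(s)&=\sup_{m\ge2}R_{\KL}\Big(m,\frac{\log m}{s}\Big),\\
R_{H}(m,\delta)&=\sup_\mu R\big(\{P\in\cP:H^2(\bar P,\mu)\le\delta\},m\big),&
\Psi(s)&=\sup_{m\ge2}R_{H}\Big(m,\frac{\log m}{s}\Big).
\end{align*}
We call $\Phi$ the \emph{Fano radius}. Both $\Phi$ and $\Psi$ are nonincreasing on $(0,\infty)$, and $\Phi\le\Psi$.
\end{definition}

\subsection{Formal Problem Statement}

Given a convex problem, we observe IID samples $X_1,\dots,X_n$ from $\bar P$, where $P\in\cP$ is unknown. We study
\[
\M_n=\inf_{\widehat P}\ \sup_{P\in\cP}\ \big(\E\,W^r(P,\widehat P)\big)^{1/r},
\]
where $\widehat P$ ranges over randomized estimators with values in $\cP$. For $W=W_r$, allowing values outside $\cP$ changes $\M_n$ by at most a factor of $2$, by projection onto $\cP$. Apart from this, $\M_n^r$ is the risk considered by \citet{singh}.

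\section{Related Work}\label{sec:related}

The Wasserstein convergence of the empirical measure is well understood \citep{fournier,weed,singh}, in the plane even at the level of exact constants \citep{armegioiu}. Faster rates are known for smooth densities \citep{uppal,nilesweed}, densities on manifolds \citep{divol} and graphical models \citep{bartl}. Wasserstein deconvolution is studied by \citet{dedecker} and \citet{scricciolo}, among others. These works concern specific classes, not all of them convex.

We know of three kinds of results for general classes.
\begin{enumerate}
\item \emph{Losses tied to testing.} \citet{lecam}, \citet{birge} and \citet{yang} derive rates from metric entropy when the loss is comparable to Hellinger distance. For convex classes under $L_2$ loss, local entropy gives the exact rate in the Gaussian sequence model \citep{neykov} and for bounded densities \citep{shrotriya}.
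\item \emph{Linear functionals.} For a single linear functional on a convex class, the two-point lower bound is sharp \citep{donoho,jn09,polyanskiy}. This is the term $m=2$ in $\Psi$. For vector-valued problems in Gaussian noise, \citet{jn20} obtain near-optimal estimators for structured families of convex sets and norms.
\item \emph{General losses.} For convex classes, \citet{chen} bound the sample complexity from above by the product of a two-point complexity and a global entropy, and from below essentially by their maximum. This can leave a polynomial gap. For all distributions on $[0,1]^D$ under $W_1$, with $D\ge3$, an upper bound of this type gives $n^{-1/(D+2)}$, whereas the rate is $n^{-1/D}$.
\end{enumerate}
To our knowledge, no earlier result identifies even the minimax exponent of a general convex class under Wasserstein loss, or under a general norm.

Several ingredients of our proofs are borrowed. Lemma~\ref{lem:bets} is a form of the tests for convex hypotheses of Le Cam and Birg\'e; convex sets of \emph{pairs} are used in this way by \citet{jn09}. Lemma~\ref{lem:hedge} is an instance of defensive forecasting, or forecast hedging \citep{vovk,fosterhart}. Lemma~\ref{lem:localize} extends the progressive mixture bound of \citet{yang} from points to convex sets, and is close to exploration by optimization \citep{lattimore,foster22} and to the method of \citet{bousquet}. The passage from balls to half-spaces is in the spirit of convexified packing \citep{artstein}. What is new is the recursion over entropy levels, and in particular the reduction in Lemma~\ref{lem:reduce}.

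\section{Main Results}\label{sec:main}

\subsection{Upper Bounds}

The first bound holds for every convex problem.

\begin{theorem}[Upper Bound in Terms of the Fano Radius]\label{thm:kl}
Let $n\ge2$, and let $N\ge2$ be an integer with $R(\cP,N)\le\Delta/n$. Then
\[
\M_n\le\Lambda\,\Phi(n/\Lambda),\qquad\text{where}\quad\Lambda=\exp\Big(C\sqrt{\log(n\log_2N)}\Big).
\]
This remains true if the centers $\mu$ in the definition of $\Phi$ are restricted to $\{\bar Q:Q\in\cP\}$.
\end{theorem}

The second bound also holds for every convex problem. It is stated with Hellinger balls and loses much less.

\begin{theorem}[Multi-Resolution Upper Bound]\label{thm:hel}
Let $n\ge2$, $m_0=2$, and $m_j=n^{2^j}$ for $j\ge1$. For all positive integers $J,n_1,\dots,n_J$ with $\sum_jn_j\le n$,
\begin{equation}\label{eq:multi}
\M_n\le\frac\Delta n+4R(\cP,m_J)+4\sum_{j=1}^JR_H\Big(m_{j-1},\frac{(2r+16)\log m_j}{n_j}\Big).
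\end{equation}
In particular,
\begin{equation}\label{eq:psi}
\M_n\le C\log n\cdot\Psi\Big(\frac n{C\log n}\Big).
\end{equation}
If there is a probability measure $\nu$ such that $\bar P\ll\nu$ and $\int(d\bar P/d\nu)^2d\nu\le B$ for all $P\in\cP$, then
\begin{equation}\label{eq:phi}
\M_n\le C\log n\cdot\Phi\Big(\frac n{C\log n\,\log(Bn)}\Big).
\end{equation}
\end{theorem}

On a finite space $\X$, the last condition always holds with $B=|\X|$. The proofs have three steps.

\textit{Step 1: Localize a convex set.} In general $\bar P$ cannot be estimated in Kullback--Leibler divergence or Hellinger distance. But suppose $P$ lies in one of $m$ known convex sets. Then we can find $\widehat Q$ such that \emph{the set containing $P$} comes within divergence about $(\log m)/n$ of $\widehat Q$. To do so, we let each set bet against a sequence of forecasts, and choose the forecasts so that the total wealth does not grow.

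\textit{Step 2: Cover the neighborhood and repeat.} By the definition of $\Phi$, this neighborhood of $\widehat Q$ is covered by far fewer than $m$ small $W$-balls. After enlargement, these balls form a shorter list of convex sets, one of which contains $P$. We repeat with fresh data until one ball is left. The radii double at each stage, and balancing this against the number of stages gives Theorem~\ref{thm:kl}.

\textit{Step 3: Remove the doubling.} For Theorem~\ref{thm:hel} we keep a list of convex sets of \emph{far-apart pairs} $(P,P')$, and build a confidence set that contains no such pair. At each stage the list is replaced by a shorter list of half-spaces. Half-spaces have convex complements, so the pairs that the new list misses again form convex sets, and these can be eliminated by betting. The errors of the stages now add.

\subsection{Lower Bounds}

The matching lower bound is the classical one.

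\begin{theorem}[Fano's Lower Bound]\label{thm:fano}
For every $n\ge1$, $\M_n\ge\frac18\Phi(16n)$.
\end{theorem}

\begin{corollary}[Minimax Exponent of a Convex Class]\label{cor:exp}
Let $W=W_r$, and let $\cP\subseteq\cP_{\ell,b}$, with $\ell>r$, be weakly closed, convex, and have more than one element. Then Theorem~\ref{thm:kl} holds with $\Lambda=\exp(O(\sqrt{\log n}))$. Consequently, $\log\M_n/\log n$ and $\log\Phi(n)/\log n$ have the same limit inferior and the same limit superior.
\end{corollary}

The factor $\log n$ in front of \eqref{eq:psi} and \eqref{eq:phi} reflects a real gap between $\M_n$ and $\Phi(n)$.

\begin{theorem}[A Logarithmic Gap Can Occur]\label{thm:gap}
There are a compact metric space and a weakly closed convex class of densities on it, with values in $[1/2,2]$, such that for $W=W_1$ and direct observations,
\[
\Phi(n)\le\Psi(n)\lesssim n^{-1/2}\qquad\text{and}\qquad\M_n\gtrsim n^{-1/2}\log n .
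\]
\end{theorem}

\section{Examples \& Applications}\label{sec:examples}

\begin{example}[Bounded Densities, Any Norm]\label{ex:norm}
Suppose $\bar P=P$, all members of $\cP$ have densities with values in $[1/B,B]$ with respect to a probability measure $\nu$, and $W(P,Q)$ is a seminorm of $P-Q$. This covers $W_1$, total variation and other integral probability metrics. Let
\[
\Gamma(s)=\sup_{m\ge2}\ \sup_{q\in\cP}\ R\Big(\Big\{p\in\cP:\|p-q\|_{L_2(\nu)}^2\le\frac{\log m}s\Big\},m\Big).
\]
Since $\KL(p,q)\le B\|p-q\|_2^2\le4B^2H^2(p,q)$, we have $\Gamma(Bs)\le\Phi(s)\le\Psi(s)\le\Gamma(s/(16B))$. Shrinking a packing towards $q$ gives $\Gamma(s/\lambda^2)\le\lambda\Gamma(s)$ for $\lambda\ge1$. Theorems~\ref{thm:hel} and~\ref{thm:fano} therefore yield
\[
\frac{\Gamma(n)}{32\sqrt B}\le\M_n\le C\sqrt B\,(\log n)^{3/2}\,\Gamma(n).
\]
The constants do not depend on the space, the class or the norm. By Theorem~\ref{thm:gap}, the power $3/2$ cannot be lowered below $1$.
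\end{example}

\begin{example}[Deconvolution]\label{ex:deconv}
This example shows that \eqref{eq:multi} can give rates with no logarithmic loss. Let $\cP$ consist of all distributions on the torus $\R^D/\mathbb Z^D$, let $W=W_r$, and let $\bar P=P*\kappa$. Here $\kappa$ is a bounded density with Fourier coefficients $|\hat\kappa(\xi)|\asymp(1+|\xi|)^{-\beta}$. Computing the local packing radii (Appendix~\ref{app:deconv}) gives
\[
\M_n\asymp n^{-1/(2\beta+D)}\quad\text{if }r<\beta+D/2,\qquad\M_n=n^{-1/(2r)+o(1)}\quad\text{otherwise}.
\]
For comparison, the upper and lower bounds of \citet{dedecker} on the real line leave a polynomial gap when $r>1$.
\end{example}

\begin{example}[Comparing Two Ways of Observing]
Fix $\cP$ and $W$, and consider two observation maps $P\mapsto\bar P^{(1)}$ and $P\mapsto\bar P^{(2)}$ such that
\[
\KL(\bar P^{(1)},\bar Q^{(1)})\le A\cdot\KL(\bar P^{(2)},\bar Q^{(2)})\qquad\text{for all }P,Q\in\cP .
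\]
This need not allow the first kind of data to be simulated from the second. Nevertheless, Theorem~\ref{thm:kl} with restricted centers and Theorem~\ref{thm:fano} give $\M_n^{(2)}\le8\Lambda\,\M_{n'}^{(1)}$ whenever $n'=\lfloor n/(16A\Lambda)\rfloor\ge1$. In the setting of Corollary~\ref{cor:exp}, observation schemes with comparable divergences therefore have the same minimax exponents, on every closed convex subclass.
\end{example}

\begin{example}[Convexity Is Needed]
Let $\Omega=\{0,1\}^{\{0,\dots,2N\}}$ and $W(P,Q)=|P(x_0=1)-Q(x_0=1)|$. For $v\in[2N]$, let $P_v$ have independent coordinates, with $x_v=1$ surely, $P_v(x_0=1)=\frac12+\frac{(-1)^v}{10\sqrt n}$, and all other coordinates fair. The class $\{P_v\}$ has densities at most $4$ with respect to the uniform law, but is not convex.

Distinct members have $H^2\ge1$, and among any three members two are at $W$-distance $0$. Hence $\Psi(s)=0$ for $s\ge3$. Now let $v$ be uniform among the even, or among the odd, indices. The joint law of the coordinates $x_1,\dots,x_{2N}$ in $n$ samples has $\chi^2$-divergence $(2^n-1)/N$ from the uniform law. For large $N$ the parity of $v$ thus cannot be tested reliably, and $\M_n\gtrsim n^{-1/2}$.
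\end{example}

\section{Conclusion}\label{sec:conclusion}

Over convex classes, local packings determine the minimax rate under Wasserstein loss, up to the factors stated above. Three limitations remain. First, we do not know whether the factor $\Lambda$ in Corollary~\ref{cor:exp} can be made polylogarithmic without a density bound, nor whether the best power in Example~\ref{ex:norm} is $1$. Second, our estimators use knowledge of the class and are not computationally efficient. Third, nonconvex classes, such as distributions on an unknown manifold, are covered only through their closed convex hulls.

\appendix

\section{Preliminary Lemmas}\label{app:lemmas}

We use the minimax theorem in the following form.

\begin{lemma}\label{lem:minimax}
Let $S$ be a compact convex set and $U$ a nonempty convex set. Let $F:S\times U\to\R$ be continuous and affine in its first argument and concave in its second. If for each $x\in S$ some $u\in U$ has $F(x,u)>\delta$, then a single $u\in U$ has $F(x,u)>\delta$ for all $x\in S$.
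\end{lemma}

\begin{proof}
Assume $S\neq\emptyset$. By compactness, finitely many $u_1,\dots,u_k$ serve all $x$. The compact convex set $\{(F(x,u_l)-\delta)_{l\in[k]}:x\in S\}$ then misses $(-\infty,0]^k$. Strict separation gives a probability vector $\lambda$ with $\sum_l\lambda_lF(x,u_l)>\delta$ on $S$. Take $u=\sum_l\lambda_lu_l$.
\end{proof}

Let $\U$ be the convex set of continuous $u:\X\to(0,\infty)$ with $\log u$ bounded. For probability measures $\mu,\nu$ on $\X$,
\begin{equation}\label{eq:var}
\KL(\mu,\nu)=\sup_{g\in C_b(\X)}\{\mu g-\log\nu e^g\},\qquad
H^2(\mu,\nu)=\sup_{u\in\U}\{2-\mu(1/u)-\nu u\}.
\end{equation}
The first is the Donsker--Varadhan formula. For the second, write $p,q$ for the densities with respect to $\mu+\nu$. Then $p/u+qu\ge2\sqrt{pq}$. If $u$ is $\sqrt{p/q}$ clipped to $[1/T,T]$, then $p/u+qu$ is at most $p+q$ and tends to $2\sqrt{pq}$ as $T\to\infty$. Finally, each such $u$ is a limit in $L_1(\mu+\nu)$ of continuous functions with the same bounds.

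Call $u\in\U$ a \emph{bet against $Q\in\cP$} if $\bar Qu=1$. The next lemma finds one bet that wins on a whole convex set.

\begin{lemma}[Bets]\label{lem:bets}
Let $Q\in\cP$ and $\delta>0$.
\begin{enumerate}
\item[(a)] Suppose $E\subseteq\cP$ is compact and convex, and $\KL(\bar P,\bar Q)>\delta$ on $E$. Then there is a bet $u$ against $Q$ with $\bar P\log u>\delta$ for all $P\in E$.
\item[(b)] Suppose $S\subseteq\cP^2$ is compact and convex, and $H^2(\bar P,\bar Q)+H^2(\bar P',\bar Q)>\delta$ on $S$. Then there are bets $u,v$ against $Q$ with
\[
-\log\bar P(1/u)-\log\bar P'(1/v)>\delta\qquad\text{for all }(P,P')\in S .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:var} and Lemma~\ref{lem:minimax} to $F(P,g)=\bar Pg-\log\bar Qe^g$, and set $u=e^g/\bar Qe^g$.

(b) In the same way we find $u_0,v_0\in\U$ such that
\[
\big(2-\bar P(1/u_0)-\bar Qu_0\big)+\big(2-\bar P'(1/v_0)-\bar Qv_0\big)>\delta\qquad\text{on }S .
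\]
Set $u=u_0/\bar Qu_0$ and $v=v_0/\bar Qv_0$. Since $-\log x\ge1-x$,
\[
-\log\bar P(1/u)=-\log\bar P(1/u_0)-\log\bar Qu_0\ge2-\bar P(1/u_0)-\bar Qu_0 ,
\]
and likewise for $v$.
\end{proof}

Next, forecasts can be chosen so that a finite group of gamblers gains little in total. No regularity of the bets as functions of $Q$ is required.

\begin{lemma}[Hedging]\label{lem:hedge}
Let $n,M\ge1$. For each $Q\in\cP$ and $i\in[M]$, let $u_i^Q$ be a bet against $Q$. There are a finite set $\cQ\subseteq\cP$ and a randomized rule, choosing $Q_t\in\cQ$ before $X_t$ is seen, such that under every $P\in\cP$,
\[
\E\sum_{i=1}^MZ_{i,n}\le eM,\qquad\text{where}\quad Z_{i,t}=\prod_{s=1}^tu_i^{Q_s}(X_s).
\]
\end{lemma}

\begin{proof}
Let $\eta=1/(2n)$. The open set $\{P\in\cP:\bar Pu_i^Q<1+\eta\text{ for all }i\}$ contains $Q$. Let $\cQ$ index finitely many of these sets that cover $\cP$. For $w\in(0,\infty)^M$, Lemma~\ref{lem:minimax}, applied to the negative of the left side below, gives a probability vector $\lambda(w)$ on $\cQ$ with
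\[
\sum_{Q\in\cQ}\lambda_Q(w)\sum_iw_i\,\bar Pu_i^Q<(1+\eta)\sum_iw_i\qquad\text{for all }P\in\cP .
\]
At time $t$, let $w_i$ be $Z_{i,t-1}$ rounded up to an integer power of $1+\eta$, and draw $Q_t$ from $\lambda(w)$. Only countably many $w$ occur, so the rule is measurable. Given the past, $\sum_iZ_{i,t}$ has expectation at most $(1+\eta)\sum_iw_i\le(1+\eta)^2\sum_iZ_{i,t-1}$. Finally, $(1+\eta)^{2n}\le e$.
\end{proof}

The procedures below depend on the data only through such finitely-valued sequences $(Q_t)$, so no further measurability questions arise.

\begin{lemma}\label{lem:basic}
(a) For every integer $n\ge1$, $\Delta\le2n\,\Phi(n)$, even with centers restricted to $\{\bar Q:Q\in\cP\}$.

(b) Under the density bound of Theorem~\ref{thm:hel}, $\Psi(s)\le\Phi\big(s/(25\log(eBs^2))\big)$ for all $s\ge1$.
\end{lemma}

\begin{proof}
(a) Take $P_0,P_1$ at distance $\Delta$, and let $P_a=(1-a)P_0+aP_1$. Split $[0,1]$ into $2n$ equal intervals. By the triangle inequality, the endpoints of one interval give distributions at distance at least $\Delta/(2n)$. Let $c$ be its midpoint and $a$ either endpoint. Data processing and the $\chi^2$ bound for Bernoulli laws give
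\[
\KL(\bar P_a,\bar P_c)\le\frac{(a-c)^2}{c(1-c)}\le\frac1{2n}\le\frac{\log2}n .
\]

(b) Let $\delta=(\log m)/s$ with $m\ge2$, and suppose $H^2(\bar P,\mu)\le\delta$. Put $\mu'=(1-1/s)\mu+\nu/s$. Then $H^2(\mu,\mu')\le2/s\le3\delta$, so $H^2(\bar P,\mu')\le8\delta$. Moreover $x=d\bar P/d\mu'$ satisfies $\int x^2d\mu'\le Bs$. Let $T=eBs^2\ge e$. For $x\le T$ we use the elementary inequality
\[
x\log x-x+1\le(2+\log_+x)(\sqrt x-1)^2,
\]
which follows by differentiating in $\sqrt x$ (cf.\ \citealp{birgemassart}). For $x>T$ the left side is at most $x^2(\log T)/T$. Integrating against $\mu'$,
\[
\KL(\bar P,\mu')\le8\delta(2+\log T)+\frac{\log T}{es}\le25\,\delta\log T .
\]
The center $\mu'$ does not depend on $P$, so the claim follows.
\end{proof}

\section{Proof of Upper Bound in Terms of the Fano Radius (Theorem~\ref{thm:kl})}\label{app:kl}

Write $K(Q,\delta)=\{P\in\cP:\KL(\bar P,\bar Q)\le\delta\}$.

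\begin{lemma}[Localization]\label{lem:localize}
Let $E_1,\dots,E_M\subseteq\cP$ be compact and convex, and let $\delta>0$. There is a finitely-valued estimator $\widehat Q\in\cP$, based on $n$ observations, such that for every $i$ and under every $P\in E_i$,
\[
\pr\big[E_i\cap K(\widehat Q,\delta)=\emptyset\big]\le\frac{\log(eM)}{n\delta}.
\]
\end{lemma}

\begin{proof}
If $E_i\cap K(Q,\delta)=\emptyset$, let $u_i^Q$ be the bet from Lemma~\ref{lem:bets}(a). Otherwise let $u_i^Q=1$. Run the rule of Lemma~\ref{lem:hedge}. Under $P\in E_i$, Jensen's inequality gives
\[
\delta\sum_{t=1}^n\pr\big[E_i\cap K(Q_t,\delta)=\emptyset\big]\le\sum_{t=1}^n\E\big[\bar P\log u_i^{Q_t}\big]=\E\log Z_{i,n}\le\log(eM).
\]
Let $\widehat Q=Q_\tau$, with $\tau$ uniform on $[n]$ and independent of everything else.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kl}]
Only centers $\bar Q$ with $Q\in\cP$ will occur. Put
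\[
J=\Big\lceil\sqrt{\log_2(n\log_2N)}\Big\rceil,\qquad T=\lceil8r\log n\rceil\le CJ^2 .
\]
If $n<JT$, then $\M_n\le\Delta\le2JT\,\Phi(n)$ by Lemma~\ref{lem:basic}(a), which suffices. Otherwise let
\[
n'=\Big\lfloor\frac n{JT}\Big\rfloor,\qquad s=\frac{n'}{8J2^J},\qquad\eps=\Phi(s)\ge\frac\Delta{2n},\qquad M_j=2^{2^{jJ}}\quad(0\le j\le J).
\]
Then $M_0=2$ and $M_J\ge N$. Define $d_J=2\eps$ and $d_{j-1}=2d_j+\eps$, so that $d_0\le3\cdot2^J\eps$.

For $j=J,\dots,0$ we construct a list of fewer than $M_j$ $W$-balls of radius $d_j$. By \eqref{eq:cover}, list $J$ can be chosen to cover $\cP$. Given list $j\ge1$, apply Lemma~\ref{lem:localize} to it with $n'$ fresh observations and
\[
\delta_j=\frac{\log M_{j-1}}s=\frac{8J\log M_j}{n'} .
\]
By \eqref{eq:cover} and the definition of $\Phi(s)$, the set $K(\widehat Q,\delta_j)$ is covered by fewer than $M_{j-1}$ $W$-balls of radius $\eps$. Enlarge them to radius $d_{j-1}$ to obtain list $j-1$.

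Suppose the true $P$ lies in a ball of list $j$. That ball meets $K(\widehat Q,\delta_j)$, except with conditional probability at most $\log(eM_j)/(n'\delta_j)\le1/(4J)$. If it does, $P$ is within $2d_j$ of a point of $K(\widehat Q,\delta_j)$, and so lies in a ball of list $j-1$. List $0$ is a single ball. Its center is therefore within $d_0$ of $P$ with probability at least $3/4$.

Repeat the whole procedure $T$ times on disjoint data. By Hoeffding's inequality, more than half of the resulting centers are within $d_0$ of $P$, except with probability $e^{-T/8}\le n^{-r}$. Output a center that is within $2d_0$ of more than half of the centers, or any center if there is none. Outside the exceptional event, such a center exists and is within $3d_0$ of $P$. Hence
\[
\M_n\le3d_0+\Delta/n\le(9\cdot2^J+2)\,\Phi(s),\qquad s\ge\frac n{16J^2T2^J}.
\]
Both $9\cdot2^J+2$ and $16J^2T2^J$ are at most $\Lambda$ if $C$ is large enough.
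\end{proof}

\section{Proof of Multi-Resolution Upper Bound (Theorem~\ref{thm:hel})}\label{app:hel}

For $L\ge0$, an \emph{$L$-family} is a finite, possibly empty, collection of compact convex subsets of $\{(P,P')\in\cP^2:W(P,P')>L\}$. By the triangle inequality, for $W$-balls $E,E'$ of radius $\eps$,
\begin{equation}\label{eq:product}
(E\times E')\cap\{W>L\}\ne\emptyset\quad\Longrightarrow\quad E\times E'\subseteq\{W>L-4\eps\}.
\end{equation}
If $L\ge4\eps$, this forces $E\ne E'$.

\begin{lemma}[Reduction]\label{lem:reduce}
Let $n,M\ge1$ and $m\ge2$ be integers, let $\alpha\in(0,1)$, and suppose
\[
\delta\ge\frac{4\log(4M/\alpha)}n,\qquad\eps\ge R_H(m,\delta),\qquad L\ge4\eps .
\]
Let $\cS$ be an $L$-family with at most $M$ members. There is a randomized procedure, using $n$ observations and having finitely many possible outputs, that returns a set $A\subseteq\cP$ and an $(L-4\eps)$-family $\cS'$ such that:
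\begin{enumerate}
\item[(i)] $\cS'$ has at most $n(m-1)(m-2)$ members;
\item[(ii)] every pair in $A\times A$ that lies in a member of $\cS$ also lies in a member of $\cS'$;
\item[(iii)] under every $P\in\cP$, $\pr[P\in A]\ge1-\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cS$ is empty, take $A=\cP$ and $\cS'$ empty. Otherwise write $\cS=\{S_1,\dots,S_M\}$, with repetitions if needed.

\emph{Half-spaces attached to a forecast.} Fix $Q\in\cP$, and let $G_Q=\{P\in\cP:H^2(\bar P,\bar Q)\le\delta\}$. By \eqref{eq:cover}, cover $G_Q$ by at most $m-1$ $W$-balls of radius $\eps$. Consider each ordered pair $(E,E')$ of these balls whose product meets $\{W>L\}$. There are at most $(m-1)(m-2)$ such pairs. By \eqref{eq:product}, the compact convex sets $E\times E'$ and $\{W\le L-4\eps\}$ are disjoint. The Hahn--Banach theorem, in the space of pairs of signed measures with the weak topology, gives a continuous affine $f:\cP^2\to\R$ with
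\[
f>0\ \text{ on }E\times E',\qquad f<0\ \text{ on }\{W\le L-4\eps\}.
\]
Let $F_Q$ be the set of these functions, one for each pair of balls. For $f\in F_Q$, the set $\{f\ge0\}$ is a compact convex subset of $\{W>L-4\eps\}$.

\emph{Bets on what the half-spaces miss.} The set
\[
S_i^Q=S_i\cap\bigcap_{f\in F_Q}\{f\le0\}
\]
is compact and convex. It is disjoint from $G_Q\times G_Q$. Indeed, a pair in $S_i\cap(G_Q\times G_Q)$ has $W>L$, so it lies in one of the products $E\times E'$ considered above, where the corresponding $f$ is positive. Thus $H^2(\bar P,\bar Q)+H^2(\bar P',\bar Q)>\delta$ on $S_i^Q$. Lemma~\ref{lem:bets}(b) gives bets $u_i^Q$ and $u_{M+i}^Q$ against $Q$ with
\begin{equation}\label{eq:gain}
-\log\bar P(1/u_i^Q)-\log\bar P'(1/u_{M+i}^Q)>\delta\qquad\text{for all }(P,P')\in S_i^Q .
\end{equation}

\emph{The procedure.} Apply Lemma~\ref{lem:hedge} to these $2M$ bets, obtaining $Q_1,\dots,Q_n$. For $i\in[2M]$ and $P\in\cP$ let
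\[
g_i(P)=-\sum_{t=1}^n\log\bar P\big(1/u_i^{Q_t}\big).
\]
Return
\[
A=\Big\{P\in\cP:\max_{i\in[2M]}g_i(P)\le\frac{n\delta}2\Big\},\qquad\cS'=\big\{\{f\ge0\}:f\in F_{Q_t},\ t\in[n]\big\}.
\]
The output is a function of $(Q_1,\dots,Q_n)$, and (i) holds.

For (ii), suppose $(P,P')\in S_i$ lies in no member of $\cS'$. Then it lies in $S_i^{Q_t}$ for every $t$. Summing \eqref{eq:gain} gives $g_i(P)+g_{M+i}(P')>n\delta$, so $P$ and $P'$ are not both in $A$.

For (iii), let $P$ be the true distribution, and put
\[
Y_i=\prod_{t=1}^n\frac{1/u_i^{Q_t}(X_t)}{\bar P(1/u_i^{Q_t})} .
\]
Since $Q_t$ is chosen before $X_t$ is seen, $\E Y_i=1$. Also $e^{g_i(P)}=Y_iZ_{i,n}$. Therefore
\[
\E\sum_{i=1}^{2M}e^{g_i(P)/2}\le\frac12\,\E\sum_{i=1}^{2M}(Y_i+Z_{i,n})\le(1+e)M\le4M .
\]
By Markov's inequality, $\pr[P\notin A]\le4Me^{-n\delta/4}\le\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hel}]
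For $j\in[J]$ let $\delta_j=(2r+16)(\log m_j)/n_j$ and $\eps_{j-1}=R_H(m_{j-1},\delta_j)$. Let $\eps_J=R(\cP,m_J)$, and $L_j=4\sum_{i<j}\eps_i$ for $0\le j\le J+1$.

Cover $\cP$ by fewer than $m_J$ $W$-balls of radius $\eps_J$. Let $\cS_J$ consist of those products of two of these balls that meet $\{W>L_{J+1}\}$. By \eqref{eq:product}, $\cS_J$ is an $L_J$-family. It has at most $m_J^2$ members and covers $\{W>L_{J+1}\}$.

For $j=J,\dots,1$, apply Lemma~\ref{lem:reduce} to $\cS_j$, with $n_j$ fresh observations and
\[
M=nm_j^2,\quad m=m_{j-1},\quad\alpha=n^{-r-1},\quad\delta=\delta_j,\quad\eps=\eps_{j-1},\quad L=L_j .
\]
The condition on $\delta$ holds because $4\le n^2\le m_j$ gives $4\log(4n^{r+2}m_j^2)\le(2r+16)\log m_j$. We obtain a set $A_j$ and an $L_{j-1}$-family $\cS_{j-1}$ with at most $nm_{j-1}^2$ members. Since $m_0=2$, part (i) shows that $\cS_0$ is empty.

Let $A=\bigcap_jA_j$. A pair in $A\times A$ with $W>L_{J+1}$ would lie in a member of $\cS_J$, and then by (ii) in a member of each of $\cS_{J-1},\dots,\cS_0$. This is impossible, so $A$ has diameter at most $L_{J+1}$. By (iii), applied conditionally on the earlier stages, $A$ contains the true $P$ except with probability $J\alpha\le n^{-r}$. Output any point of $A$, or any point of $\cP$ if $A$ is empty. Then $\E W^r(P,\widehat P)\le L_{J+1}^r+(\Delta/n)^r$, which gives \eqref{eq:multi}.

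For $n$ below any constant, \eqref{eq:psi} and \eqref{eq:phi} follow from $\M_n\le\Delta\le2n\Phi(n)$. For larger $n$ take
\[
J=\lceil\log_2n\rceil+1,\qquad n_1=\lfloor n/2\rfloor,\qquad n_j=\lfloor n/(2J)\rfloor\quad(j\ge2).
\]
Let $s=n/(C\log n)$ with $C$ large. Then $\delta_j\le(\log m_{j-1})/s$ for all $j\in[J]$, so $\eps_{j-1}\le\Psi(s)$. Also $(\log m_J)/s\ge2$, and $H^2\le2$ always, so $\eps_J\le\Psi(s)$. Finally $\Delta/n\le2\Psi(s)$ by Lemma~\ref{lem:basic}(a). This proves \eqref{eq:psi}, and Lemma~\ref{lem:basic}(b) then gives \eqref{eq:phi}.
\end{proof}

\section{Proofs of Lower Bounds}\label{app:lower}

We use the inequalities of Fano and Pinsker, Assouad's lemma and the Varshamov--Gilbert bound as in Chapter~2 of \citet{tsybakov}.

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
Let $P_1,\dots,P_m$ be $\eps$-separated, with $\KL(\bar P_i,\mu)\le(\log m)/(16n)$. If $m\ge4$, Fano's inequality shows that every test among them has maximal error at least $1-\frac1{16}-\frac{\log2}{\log m}\ge\frac14$. If $m\in\{2,3\}$, Pinsker's inequality bounds the total variation distance between $\bar P_1^{\otimes n}$ and $\bar P_2^{\otimes n}$ by $2\sqrt{(\log3)/32}<\frac12$, so the maximal error is again at least $\frac14$. Hence, under some $P_i$, any estimator errs by at least $\eps/2$ with probability at least $\frac14$.
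\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Let $\eps\in(0,1)$ and $P\in\cP_{\ell,b}$. Moving the mass outside the ball of radius $T$ to the origin costs at most $bT^{r-\ell}$ in $W_r^r$. This is at most $\eps^r$ for some $T$ polynomial in $1/\eps$. Next move all mass to an $\eps$-net of the ball, of polynomial size $G$, and round the weights to multiples of $1/\lceil G(2T/\eps)^r\rceil$. The total $W_r$-error is at most $3\eps$, and the logarithm of the number of possible results is polynomial in $1/\eps$.

So we may take $\log N=n^{O(1)}$ in Theorem~\ref{thm:kl}, and $\Lambda=\exp(c\sqrt{\log n})$ with $c$ independent of $n$. Both $s_n=16n$ and $s_n=n/\Lambda$ satisfy $\log s_n/\log n\to1$. Since $\Phi$ is monotone and $\Delta/(2n)\le\Phi(n)\le\Delta$, the ratio $\log\Phi(s_n)/\log n$ has in both cases the same lower and upper limits as $\log\Phi(n)/\log n$. Theorems~\ref{thm:kl} and~\ref{thm:fano} finish the proof.
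\end{proof}

For $t>0$, the ellipsoid $\{(i^{-t}x_i)_{i\ge1}:\|x\|_2\le1\}$ has $\eps$-entropy $O(\eps^{-1/t})$ in $\ell_2$ \citep{kolmogorov}. By the pigeonhole principle, among any $m\ge2$ points of an $\ell_2$-ball of radius $\tau$ there are two, $x$ and $x'$, with
\begin{equation}\label{eq:ellipsoid}
\Big(\sum_ii^{-2t}|x_i-x_i'|^2\Big)^{1/2}\lesssim\tau(\log m)^{-t}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\Omega=\{-1,1\}^{\mathbb N}$, with $\rho(x,y)=2^{-j/2}$ when $x$ and $y$ first differ at index $j\ge1$. Let $\cP$ consist of all densities with values in $[1/2,2]$ with respect to the uniform measure. For $a\in\{-1,1\}^{j-1}$ let
\[
h_{j,a}(x)=2^{(j-1)/2}x_j\,1\{(x_1,\dots,x_{j-1})=a\}.
\]
Together with the constant function, these Haar functions form an orthonormal basis. A $1$-Lipschitz function has level-$j$ coefficients of size at most $2^{-j}$. Conversely, every sum $\sum_{j,a}\pm2^{-j}h_{j,a}$ is $5$-Lipschitz. If $g_{j,a}$ are the coefficients of $p-q$, Kantorovich duality therefore gives
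\begin{equation}\label{eq:haar}
W_1(p,q)\asymp\sum_j2^{-j}\sum_a|g_{j,a}|\le\sum_j2^{-j/2}\|g_{j,\cdot}\|_2 .
\end{equation}

Take $m$ members of $\cP$ within squared Hellinger distance $\delta$ of a common center, and let $k=\log m$. Their pairwise $L_2$ distances are $O(\sqrt\delta)$. Order the basis by level and apply \eqref{eq:ellipsoid} with $t=1$. Two of the members then satisfy $\|g_{j,\cdot}\|_2\lesssim\sqrt\delta\min\{1,2^j/k\}$ for all $j$. By \eqref{eq:haar}, $R_H(m,\delta)\lesssim\sqrt{\delta/k}$. Hence $\Psi(s)\lesssim s^{-1/2}$.

For the lower bound let $J=\lfloor\log_2n\rfloor$ and
\[
p_\sigma=1+\frac1{8\sqrt n}\sum_{j\le J}\sum_a\sigma_{j,a}h_{j,a},\qquad\sigma_{j,a}\in\{-1,1\}.
\]
Then $|p_\sigma-1|\le1/2$, and flipping one sign gives a $\chi^2$-divergence of at most $1/(8n)$. Assouad's lemma, for the weighted $\ell_1$ loss in \eqref{eq:haar}, yields
\[
\M_n\gtrsim n^{-1/2}\sum_{j\le J}2^{-j}2^{j-1}\asymp n^{-1/2}\log n .\qedhere
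\]
\end{proof}

\section{Proof of the Deconvolution Rates (Example~\ref{ex:deconv})}\label{app:deconv}

For a signed measure $\sigma$ on the torus, let $\|\sigma\|_{-a}^2=\sum_\xi(1+|\xi|)^{-2a}|\hat\sigma(\xi)|^2$.

\begin{lemma}\label{lem:sobolev}
If $a>r$, then $W_r(P,P')\lesssim\|P-P'\|_{-a}^{1/a}$.
\end{lemma}

\begin{proof}
Let $\zeta_0,\zeta_1,\dots$ be IID with a smooth density $\phi$ supported in the unit ball of $\R^D$. Let $Y\sim P$ be independent of them, and put $Y_j=Y+\sum_{i\ge j}2^{-i}\zeta_i$ on the torus. Define $Y_j'$ from $Y'\sim P'$ in the same way. Let $t_j$ be the total variation distance between the laws of $Y_j$ and $Y_j'$. Since $|\hat\phi(2^{-j}\xi)|\lesssim2^{ja}(1+|\xi|)^{-a}$, Parseval's identity gives $t_j\lesssim2^{ja}\|P-P'\|_{-a}$.

By the maximal coupling theorem \citep{goldstein}, two random sequences can be coupled so that, for every index, their tails from that index differ with probability equal to the total variation distance between the laws of those tails. Apply this to $(Y,Y_J,\dots,Y_0)$ and $(Y',Y_J',\dots,Y_0')$. These are Markov chains with the same transitions, so $\pr[Y_j\ne Y_j']\le t_j$ for all $j\le J$. If $Y_j=Y_j'$, then $\rho(Y,Y')\le2^{2-j}$. Summing over $j$ and letting $J\to\infty$,
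\[
W_r^r(P,P')\lesssim\sum_{j\ge0}2^{-jr}\min\{1,2^{ja}\|P-P'\|_{-a}\}\lesssim\|P-P'\|_{-a}^{r/a}.\qedhere
\]
\end{proof}

\textit{Local packing radii.} The densities $P*\kappa$ are uniformly bounded, so
\[
\|P-P'\|_{-\beta}\asymp\|(P-P')*\kappa\|_2\lesssim H(\bar P,\bar P').
\]
Let $\gamma>\max\{0,r-\beta\}$ and $k=\log m$. Order the frequencies by length, apply \eqref{eq:ellipsoid} with $t=\gamma/D$, and then apply Lemma~\ref{lem:sobolev} with $a=\beta+\gamma$. This gives
\begin{equation}\label{eq:local}
R_H(m,\delta)\lesssim\big(\sqrt\delta\,k^{-\gamma/D}\big)^{1/(\beta+\gamma)}.
\end{equation}

\textit{Upper bound for $r<\beta+D/2$.} Put $k_*=n^{D/(2\beta+D)}$. For $A\ge1$, \eqref{eq:local} reads
\[
R_H(m,Ak/n)\lesssim k_*^{-1/D}\Big(\sqrt A\,(k/k_*)^{1/2-\gamma/D}\Big)^{1/(\beta+\gamma)}.
\]
Use a fixed admissible $\gamma<D/2$ when $k\le k_*$, and a fixed $\gamma>D/2$ when $k>k_*$. For some $c>0$ we get
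\[
R_H(m,Ak/n)\lesssim k_*^{-1/D}\sqrt A\,\min\{k/k_*,k_*/k\}^c .
\]
In \eqref{eq:multi} take $J=\lceil\log_2n\rceil+1$, choose $j_*$ with $\log m_{j_*}\asymp k_*$, and let $n_j=\lfloor n/(4(1+|j-j_*|)^2)\rfloor$. For $j\ge2$, the $j$th term is $O(k_*^{-1/D}(1+|j-j_*|)2^{-c|j-j_*|})$, and these bounds sum to $O(k_*^{-1/D})$. The term $j=1$ has $k=\log2$ and $A\lesssim\log^3n$, so it is $o(k_*^{-1/D})$. So are $\Delta/n$ and $R(\cP,m_J)=R_H(m_J,(\log m_J)/n)$. Hence $\M_n\lesssim n^{-1/(2\beta+D)}$.

\textit{Lower bound.} Let $g$ be the $l$th power of the Laplacian applied to a nonzero smooth function compactly supported in $(0,1)^D$, where $2l\ge\beta$. Take $h\asymp n^{-1/(2\beta+D)}$ with $1/h$ an integer. For a small constant $\eta>0$ and signs $\sigma_z$ indexed by the grid of spacing $h$, let
\[
p_\sigma(x)=1+\eta\sum_z\sigma_zg\big((x-z)/h\big).
\]
Then $\|p_\sigma-1\|_2\lesssim\eta$ and $\|p_\sigma-1\|_{-2l}\lesssim\eta h^{2l}$. By interpolation, $\|p_\sigma-1\|_{-\beta}\lesssim\eta h^\beta$. Hence
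\[
\KL(p_\sigma*\kappa,1)\le\|(p_\sigma-1)*\kappa\|_2^2\lesssim\eta^2h^{-D}/n .
\]
The Varshamov--Gilbert bound gives $m$ sign vectors, with $\log m\gtrsim h^{-D}$, any two of which differ in at least an eighth of their entries. Testing against the $O(1)$-Lipschitz function $h(p_\sigma-p_{\sigma'})/\eta$ shows that $W_r\ge W_1\gtrsim\eta h$ for any two of them. For small $\eta$ we obtain $\Phi(16n)\gtrsim h$, and Theorem~\ref{thm:fano} applies.

\textit{The case $r\ge\beta+D/2$.} Every $\gamma>r-\beta$ now exceeds $D/2$, so \eqref{eq:local} gives $\Psi(s)\lesssim s^{-1/(2a)}$ for every $a>r$. By \eqref{eq:psi}, $\M_n\le n^{-1/(2r)+o(1)}$. Conversely, take two fixed atoms with weights $\frac12\pm\eta n^{-1/2}$, and the same atoms with the weights exchanged. For small $\eta$, this pair shows that $\Phi(16n)\gtrsim n^{-1/(2r)}$. \qed

\end{document}
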